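\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\arraystretch}{1.25}

\title{Parallel Play in Set Theory: Four Quantifiers Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every sentence of set theory with three quantifiers, written with $\in$ and $=$ alone, is decided by $\ZF$. Five quantifiers were known to suffice for a sentence equivalent to the axiom of choice (Maes), and for a sentence that $\ZFC$ does not decide (Friedman). We settle the remaining case of four quantifiers in both problems, using the technique of \emph{parallel play} from finite model theory. We give a four-quantifier sentence that is equivalent over $\ZF$ to the axiom of choice, and another that is equivalent over $\ZFC$ to the existence of a measurable cardinal. The second is independent of $\ZFC$, provided that measurable cardinals are consistent.
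\end{abstract}

\section{Introduction}\label{sec:intro}

What is the least number of quantifiers in a sentence that the axioms of set theory do not decide? We write sentences in the primitive language, whose only relation symbols are $\in$ and $=$, and we count individual quantifiers rather than blocks. Three are too few: after earlier work of Gogol~\cite{Gogol}, Friedman~\cite{Fr3} gave a complete proof that a weak fragment of $\ZF$ decides every three-quantifier sentence. Five are enough: Friedman~\cite{Fr5,FOM} found a five-quantifier sentence that is equivalent over $\ZFC$ to the existence of a subtle cardinal.

The same gap appears for the axiom of choice ($\AC$). In 2003, Friedman~\cite{FOM} recorded that $\AC$ can be stated with six quantifiers, conjectured that five do not suffice, and noted that even four had not been ruled out. Maes~\cite{Maes} refuted the conjecture with a five-quantifier form of $\AC$. He asked whether four suffice, and expected that they do not. As far as we know, five has remained the best bound in both problems.

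We show that the answer is four in both. We give a sentence with prefix $\forall\exists\forall\exists$ that is equivalent over $\ZF$ to $\AC$, which answers the question of Maes. We also give a sentence with prefix $\exists\forall\exists\forall$ that is equivalent over $\ZFC$ to the existence of a measurable cardinal. The first sentence is independent of $\ZF$ as long as $\ZF$ is consistent. The independence of the second from $\ZFC$ needs the consistency of a measurable cardinal, which is a stronger hypothesis than the one needed for Friedman's five-quantifier sentence.

\medskip\noindent{\bf Parallel Play. }
Our method comes from finite model theory, where the number of quantifiers is captured by multi-structural games~\cite{Imm,FLRV}. Carmosino, Fagin, Immerman, Kolaitis, Lenchner, Sengupta and Williams~\cite{PP} showed that many sub-games can share one sequence of moves. Two conditions are needed: the strategies must fit a common quantifier pattern, and positions from different sub-games must have different atomic types. They call this \emph{parallel play}. To apply it to linear orders and strings, they spend some moves on giving each sub-game its own atomic type, as a label. A two-way split of this kind already occurs in the sentence of Maes, which branches on whether its second variable is an element of its first.

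\medskip\noindent{\bf Tables and Audits: The Idea in Brief. }
With four quantifiers there is no move to spare for a label, so each variable must carry its own. Our first variable $X$ is a table of precomputed witnesses. A property of a set $u$ that needs too many quantifiers is replaced by the statement that $u$ includes a suitable entry of the table. The table could of course be wrong, so its entries must be audited. Parallel play lets the audits share their quantifiers with the main statement: the atomic type of $(X,u)$ determines whether $u$ is a query or an entry under audit. If an entry needs two audits, we arrange for a slightly altered copy of it to receive the second one.

\medskip\noindent{\bf Outline of the Paper. }
Section~\ref{sec:prelims} fixes notation and states the known results that we use. Section~\ref{sec:parallel} gives the form of parallel play that we need (Lemma~\ref{lem:nested}). Section~\ref{sec:choice} treats the axiom of choice (Theorem~\ref{thm:choice}), and Section~\ref{sec:measurable} treats measurable cardinals (Theorem~\ref{thm:measurable}). Table~\ref{table:summary} collects the resulting bounds. Section~\ref{sec:conclusion} lists some open problems.

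\begin{table}[ht]
\centering
\resizebox{\textwidth}{!}{%
\begin{tabular}{|l|c|c|l|c|}
\hline
\textbf{Kind of Sentence} & \textbf{Previously} & \textbf{Now} & \textbf{Theory Assumed Consistent} & \textbf{Proved In}\\
\hline
Equivalent to $\AC$ over $\ZF$ & 4 or 5 \cite{Fr3,Maes} & 4 & $\ZF$ & Corollary~\ref{cor:choice}\\
\hline
Undecided by $\ZF$ & 4 or 5 \cite{Fr3,Maes} & 4 & $\ZF$ & Corollary~\ref{cor:choice}\\
\hline
Undecided by $\ZFC$ & 4 or 5 \cite{Fr3,Fr5} & 4 & $\ZFC$ with a measurable cardinal & Corollary~\ref{cor:measurable}\\
\hline
\end{tabular}}
\caption{The least number of quantifiers in a sentence of each kind.}
\label{table:summary}
\end{table}

\section{Preliminaries}\label{sec:prelims}

All sentences are first-order sentences over $\{\in,=\}$, and we count quantifiers in prenex form. A theory \emph{decides} a sentence if it proves the sentence or its negation. As usual, $\ZF$ includes the axiom of foundation, so there are no $\in$-cycles. Ordered pairs are Kuratowski pairs.

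\subsection{Known Results}

Both of our lower bounds come from the following theorem.

\begin{theorem}[Three Quantifiers, \cite{Fr3}]\label{thm:three}
$\ZF$ decides every sentence with at most three quantifiers.
\end{theorem}

An ultrafilter is \emph{countably complete} if it is closed under countable intersections. An uncountable cardinal $\kappa$ is \emph{measurable} if it carries a nonprincipal ultrafilter that is closed under intersections of fewer than $\kappa$ sets. We use the following classical facts, all of which can be found in~\cite{Jech}.

\begin{theorem}[Classical Facts]\label{thm:classical}\leavevmode
\begin{enumerate}
\item Over $\ZF$, the axiom of choice, Zorn's lemma and the well-ordering theorem are equivalent.
\item (Hartogs) $\ZF$ proves that the ordinals that inject into a given set form a set.
\item (G\"odel, Cohen) If $\ZF$ is consistent, then it does not decide $\AC$.
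\item (Ulam) $\ZFC$ proves that if some set carries a countably complete nonprincipal ultrafilter, then there is a measurable cardinal.
\item If $\ZFC$ is consistent, then it does not prove that there is a measurable cardinal.
\end{enumerate}
\end{theorem}

\subsection{Members and Points}

Fix a set $X$. We reserve the word \emph{member} for the elements of $X$. A member is \emph{inner} if it is a subset of $X$, and \emph{outer} otherwise. A \emph{point} is an element of $(\bigcup X)\setminus X$. Two sets $a$ and $b$ are \emph{comparable} if $a\in b$ or $b\in a$. No set is comparable with itself.

The next observation is immediate from foundation. It lets us present a subset of $X$ under a new atomic type without losing track of it.

\begin{observation}\label{obs:copy}
Let $G\subseteq X$ and $u=G\cup\{X\}$. Then $X\in u$, $u\notin X$, $u\neq X$, and $u\cap X=G$.
\end{observation}

\section{Parallel Play}\label{sec:parallel}

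In general, the disjuncts of a formula cannot share a universal quantifier. They can do so when quantifier-free information already determines which disjunct is relevant. The following lemma is the counterpart, for formulas, of the Generalized Parallel Play Lemma of~\cite{PP}. The formulas $\tau_i$ label the sub-games, and the prefix $\Pi$ is their common pattern.

\begin{lemma}[Parallel Play for Formulas]\label{lem:parallel}
Let $\tau_1,\dots,\tau_k$ be pairwise contradictory quantifier-free formulas. Let $\Pi$ be a quantifier prefix whose variables occur in no $\tau_i$. Then for all formulas $\psi_1,\dots,\psi_k$, the formulas
\[
\bigvee_i\,(\tau_i\wedge\Pi\,\psi_i)\qquad\text{and}\qquad \Pi\,\bigvee_i\,(\tau_i\wedge\psi_i)
\]
are logically equivalent.
\end{lemma}

\begin{proof}
Fix a structure and values for the free variables. The truth values of the $\tau_i$ do not depend on the variables of $\Pi$. If no $\tau_i$ holds, then both formulas are false. If $\tau_j$ holds, then no other $\tau_i$ does, and both formulas have the truth value of $\Pi\,\psi_j$.
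\end{proof}

We will apply the lemma twice, once after the second quantifier and once after the third. Our four variables are always $X$, $u$, $b$ and $c$.

\begin{definition}\label{def:schedule}
A \emph{test} is a formula $\exists b\,\big(\tau(X,u,b)\wedge\forall c\,\psi(X,u,b,c)\big)$, where the \emph{tag} $\tau$ and the \emph{body} $\psi$ are quantifier-free. A \emph{schedule} consists of:
\begin{itemize}
\item finitely many \emph{cases} $\chi_i(X,u)$, which are quantifier-free, pairwise contradictory, and exhaustive;
\item for each case, finitely many tests whose tags are pairwise contradictory.
\end{itemize}
A set $X$ \emph{passes} the schedule if, for every set $u$, at least one test holds in the case to which $(X,u)$ belongs.
\end{definition}

\begin{lemma}[Nested Parallel Play]\label{lem:nested}
Let $\cS$ be a schedule whose case $\chi_i$ has tests with tags $\tau_{ij}$ and bodies $\psi_{ij}$. The statement that some set passes $\cS$ is logically equivalent to the four-quantifier sentence
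\[
\sigma(\cS)\;:=\;\exists X\,\forall u\,\exists b\,\forall c\;\bigvee_i\Big(\chi_i\wedge\bigvee_j\,(\tau_{ij}\wedge\psi_{ij})\Big).
\]
\end{lemma}

\begin{proof}
Write $\theta_i$ for $\bigvee_j(\tau_{ij}\wedge\psi_{ij})$. Existential quantifiers commute with disjunction, so the disjunction of the tests of case $i$ is equivalent to $\exists b\bigvee_j(\tau_{ij}\wedge\forall c\,\psi_{ij})$. By Lemma~\ref{lem:parallel} with the prefix $\forall c$, this is equivalent to $\exists b\,\forall c\,\theta_i$. Hence $X$ passes $\cS$ if and only if $\forall u\bigvee_i(\chi_i\wedge\exists b\,\forall c\,\theta_i)$. Now apply Lemma~\ref{lem:parallel} again, with the labels $\chi_i$ and the prefix $\exists b\,\forall c$.
\end{proof}

The number of tests does not affect the number of quantifiers. The scarce resource is the supply of atomic types that can serve as cases and tags.

\section{The Axiom of Choice}\label{sec:choice}

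In this section, we give a schedule that some set passes exactly when $\AC$ fails.

\subsection{The Idea and the Schedule}

By Zorn's lemma, no set $X$ has the property that every $\in$-chain $u\subseteq X$ is included in a member. Without choice, the usual tree of attempts to well-order a set gives such an $X$. The difficulty lies in saying that $u$ is \emph{not} a chain. This calls for two existential witnesses, and a test has only one.

We therefore store the incomparable pairs in $X$, as inner members, and say instead that $u$ includes an inner member. Two audits ensure that no inner member is a chain. One shows that an inner member has an element that is incomparable with all the others. The other shows that it is not a singleton.

Let $\cS_{\mathrm{A}}$ be the schedule in Table~\ref{table:choice}. Its cases and tags visibly satisfy Definition~\ref{def:schedule}.

\begin{table}[ht]
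\centering
\begin{tabular}{|c|l|l|}
\hline
\textbf{Test} & \textbf{Tag} & \textbf{Body}\\
\hline\hline
\multicolumn{3}{|l|}{Case I: $u\in X$}\\
\hline
A1 & $b\notin X$ & $c\in b\leftrightarrow c=u$\\
\hline\hline
\multicolumn{3}{|l|}{Case II: $u\notin X\wedge X\in u$}\\
\hline
A2 & $b\notin X$ & $c\in b\leftrightarrow(c\in u\wedge c\in X)$\\
A3 & $b\in X\wedge b\in u$ & $(c\in u\wedge c\in X)\to(b\notin c\wedge c\notin b)$\\
\hline\hline
\multicolumn{3}{|l|}{Case III: $u\notin X\wedge X\notin u$}\\
\hline
A4 & $b\notin X\wedge b\in u$ & $c=c$\\
A5 & $b\in X\wedge u\notin b$ & $c\in b\to\big(c\in X\wedge(b\in u\vee c\in u)\big)$\\
A6 & $b\in X\wedge u\in b$ & $c\in u\to c\in b$\\
\hline
\end{tabular}
\caption{The schedule $\cS_{\mathrm{A}}$.}
\label{table:choice}
\end{table}

Over $\ZF$, each test has the following meaning within its case.
\begin{itemize}
\item[A1.] $\{u\}\notin X$.
\item[A2.] $u\cap X\notin X$.
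\item[A3.] Some element of $u\cap X$ is comparable with no element of $u\cap X$.
\item[A4.] $u\not\subseteq X$.
\item[A5.] Some inner member is an element of $u$ or a subset of $u$.
\item[A6.] Some member $b$ satisfies $u\in b$ and $u\subseteq b$.
\end{itemize}
For A5, note that the condition $u\notin b$ in the tag is automatic, since $b\subseteq X$ and $u\notin X$.

\subsection{Proving the Equivalence}

\begin{proposition}\label{prop:choice-holds}
$\ZFC$ proves that no set passes $\cS_{\mathrm{A}}$.
\end{proposition}

\begin{proof}
Suppose that $X$ passes. Call a set $C$ a \emph{chain} if its elements are outer members and any two distinct ones are comparable. Every subset of a chain is a chain.

We first show that no chain is a member. Suppose that $C\in X$ is a chain, and let $u=C\cup\{X\}$. By Observation~\ref{obs:copy}, we are in Case II and $u\cap X=C$. So A2 fails, and A3 gives some $b\in C$ that is comparable with no element of $C$. Since $C$ is a chain, $C=\{b\}$. But $b$ is a member, so A1 applied to $b$ gives $\{b\}\notin X$, a contradiction.

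By Zorn's lemma, there is a chain $C$ that is maximal under inclusion. We have $C\notin X$, and $X\notin C$ because $C\subseteq X$. So $u=C$ is in Case III. Test A4 fails. So does A5, because the elements of $C$ are outer and its subsets are not members. Hence A6 gives a member $b$ with $C\in b$ and $C\subseteq b$. This member is outer, since $C\in b\setminus X$. Also $b\notin C$, since $b\notin b$. Thus $C\cup\{b\}$ is a strictly larger chain, a contradiction.
\end{proof}

\begin{proposition}\label{prop:choice-fails}
$\ZF+\neg\AC$ proves that some set passes $\cS_{\mathrm{A}}$.
\end{proposition}

\begin{proof}
Let $S$ be a set that cannot be well-ordered. Let $T$ be the collection of all injective functions from an ordinal into $S$. It is a set by Hartogs' theorem. No $t\in T$ is onto $S$, so every $t\in T$ has a proper extension in $T$.

By recursion on $\dom t$, define
\[
D_t=\{\,p_{t\restriction\xi}:\xi<\dom t\,\},\qquad p_t=D_t\cup\mathcal{P}(D_t)\cup\{\{t\}\}.
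\]
Call the sets $p_t$ \emph{nodes}, and let $N$ be the set of nodes. Each node $p_t$ has the two distinct elements $\emptyset$ and $\{t\}$. In particular, neither $\emptyset$ nor any singleton is a node. Sets of nodes and functions do not have $\emptyset$ as an element, so they are not nodes either. It follows that $p_t\cap N=D_t$.

The map $t\mapsto p_t$ is injective. Indeed, suppose that $p_s=p_t$, so that $\{s\}\in p_t$. We have $\{s\}\notin D_t$ because $\{s\}$ is not a node, and $\{s\}\not\subseteq D_t$ because $s$ is not a node. Hence $\{s\}=\{t\}$. Together with $p_t\cap N=D_t$, this gives
\begin{equation}\label{eq:tree}
p_s\in p_t\quad\Longleftrightarrow\quad s\subsetneq t\qquad(s,t\in T).
\end{equation}

Let $E$ be the set of all two-element sets of incomparable nodes, and let $X=N\cup E$. Every member has at least two elements, so $\emptyset\notin X$. Therefore the nodes are outer members, and $E$ is exactly the set of inner members. Now let $u$ be any set.

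\smallskip\noindent\textbf{Case I.} No member is a singleton, so A1 holds.

\smallskip\noindent\textbf{Case II.} If A2 fails, then $u\cap X$ is an inner member. It is then a pair of incomparable nodes, and either of them witnesses A3.

\smallskip\noindent\textbf{Case III.} Suppose that A4 and A5 fail. Then $u\subseteq N$, and any two distinct elements of $u$ are comparable. By~\eqref{eq:tree}, the set $\{r\in T:p_r\in u\}$ is linearly ordered by inclusion, so its union $s$ belongs to $T$. Let $t\in T$ properly extend $s$. Then $u\subseteq D_t$, so $u\subseteq p_t$ and $u\in p_t$. Thus A6 holds.
\end{proof}

Lemma~\ref{lem:nested} and the two propositions give the main result of this section.

\begin{theorem}[Choice in Four Quantifiers]\label{thm:choice}
$\ZF$ proves $\AC\leftrightarrow\neg\sigma(\cS_{\mathrm{A}})$. Hence $\AC$ is equivalent over $\ZF$ to a sentence with quantifier prefix $\forall\exists\forall\exists$.
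\end{theorem}

\begin{corollary}[Exact Bound for $\ZF$]\label{cor:choice}
Assume that $\ZF$ is consistent. The least number of quantifiers in a sentence equivalent to $\AC$ over $\ZF$ is four. So is the least number in a sentence that $\ZF$ does not decide.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:classical}(3), $\ZF$ decides no sentence that is equivalent to $\AC$. So Theorem~\ref{thm:choice} gives both upper bounds, and Theorem~\ref{thm:three} gives both lower bounds.
\end{proof}

\section{Measurable Cardinals}\label{sec:measurable}

We now turn to $\ZFC$. Here the table $X$ will encode a countably complete nonprincipal ultrafilter on its set of points.

\subsection{The Idea and the Schedule}

The obstacle is that no test can recognize a countable family. We avoid this with an elementary reformulation. An ultrafilter is countably complete if and only if \emph{every infinite family of its sets has an infinite subfamily with a common element}. The reason is that an infinite subsequence of a decreasing sequence has the same intersection as the whole sequence.

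Outer members will represent the sets in the ultrafilter, and inner members will be the infinite subfamilies. An inner member $g$ again needs two audits: it must be infinite, and its elements must have a common point. The first is applied to $g$ itself, and demands a proper subset that is again a member. For the second, we force the union of $g$ with the set of all points to be a member too. This copy is outer, so it can receive a different audit.

Let $\cS_{\mathrm{M}}$ be the schedule in Table~\ref{table:measurable}. Again the cases and tags visibly satisfy Definition~\ref{def:schedule}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|}
\hline
\textbf{Test} & \textbf{Tag} & \textbf{Body}\\
\hline\hline
\multicolumn{3}{|l|}{Case I: $u\in X\vee u=X$}\\
\hline
M1 & $b\in X\wedge b\neq u$ & $(c\in b\to c\in u)\wedge(c\in u\to c\in X)$\\
M2 & $b\notin X\wedge b\in u$ & $(c\in u\wedge c\in X)\to b\in c$\\
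\hline\hline
\multicolumn{3}{|l|}{Case II: $u\notin X\wedge u\neq X\wedge X\in u$}\\
\hline
M3 & $b\in X$ & $c\in b\to\big(c\in X\wedge(b\in u\vee c\in u)\big)$\\
M4 & $b\notin X$ & $(c\in u\wedge c\in X)\to b\in c$\\
\hline\hline
\multicolumn{3}{|l|}{Case III: $u\notin X\wedge u\neq X\wedge X\notin u$}\\
\hline
M5 & $b\in X\wedge u\notin b$ & $c\in b\to(c\notin X\wedge c\notin u)$\\
M6 & $b\notin X\wedge b\in u$ & $c\in X\to(u\notin c\wedge b\notin c)$\\
M7 & $b\notin X\wedge b\notin u$ & $(c\in X\to u\notin c)\wedge\big(c\in b\leftrightarrow(c\in u\wedge c\in X)\big)$\\
\hline
\end{tabular}
\caption{The schedule $\cS_{\mathrm{M}}$.}
\label{table:measurable}
\end{table}

The tests have the following meanings.
\begin{itemize}
\item[M1.] $u\subseteq X$, and some member is a proper subset of $u$.
\item[M2.] Some $b\in u\setminus X$ belongs to every $c\in u\cap X$.
\item[M3.] Some inner member is an element of $u$ or a subset of $u$.
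\item[M4.] Some $b\notin X$ belongs to every $c\in u\cap X$.
\item[M5.] Some member is disjoint from $X\cup u$ and does not have $u$ as an element.
\item[M6.] $u\notin\bigcup X$, and some element of $u$ is neither a member nor a point.
\item[M7.] $u\notin\bigcup X$, and $u\cap X$ is an element of neither $X$ nor $u$.
\end{itemize}
We work in $\ZFC$ for the rest of this section.

\subsection{From a Measurable Cardinal to a Table}

\begin{proposition}\label{prop:table}
If there is a measurable cardinal, then some set passes $\cS_{\mathrm{M}}$.
\end{proposition}

\begin{proof}
Let $U$ be an ultrafilter witnessing that $\kappa$ is measurable. Every set in $U$ is unbounded in $\kappa$. Write $[Y]^{\omega}$ for the set of countably infinite subsets of $Y$. For $\xi<\omega_1$, define recursively
\[
N_\xi=\Big\{\,g\cup A\;:\;A\in U,\ \ g\in\Big[\bigcup_{\eta<\xi}N_\eta\Big]^{\omega}\cup\{\emptyset\}\,\Big\}.
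\]
Let $N=\bigcup_{\xi<\omega_1}N_\xi$, let $K=[N]^{\omega}$, and let $X=N\cup K$. Since $\omega_1$ is regular,
\begin{equation}\label{eq:closure}
N=\{\,g\cup A:A\in U,\ g\in K\cup\{\emptyset\}\,\}.
\end{equation}
In particular $U\subseteq N$, and $K\neq\emptyset$.

Every member has rank at least $\kappa$, so $X\cap\kappa=\emptyset$. Hence a set $y=g\cup A$ as in~\eqref{eq:closure} satisfies $y\cap X=g$ and $y\setminus X=y\cap\kappa=A$. It follows that $K$ is the set of inner members, $N$ is the set of outer members, and $\kappa$ is the set of points. Now let $u$ be any set.

\smallskip\noindent\textbf{Case I.} If $u=X$, then any element of $K$ witnesses M1. If $u\in K$, then deleting one element of $u$ gives a witness for M1. Otherwise $u=g\cup A\in N$. The set $A$ and the sets $c\cap\kappa$ for $c\in g$ form a countable subfamily of $U$. Any element of their intersection witnesses M2.

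\smallskip\noindent\textbf{Case II.} Let $G=u\cap X$. If $G$ meets $K$, then M3 holds. Otherwise $G\subseteq N$. If $G$ is infinite, then it has a subset in $K$, and M3 holds again. If $G$ is finite, then some ordinal below $\kappa$ belongs to every $c\in G$, and M4 holds.

\smallskip\noindent\textbf{Case III.} Suppose first that $u\in\bigcup X$. As $u\notin X$, it is a point, that is, an ordinal below $\kappa$. Then $\kappa\setminus(u+1)\in U$ witnesses M5.

So suppose that $u\notin\bigcup X$. In particular, $u\notin\kappa$. If $u\not\subseteq X\cup\kappa$, then M6 holds. Otherwise $u=G\cup A$, where $G=u\cap X$ and $A=u\cap\kappa$. If $A\notin U$, then $\kappa\setminus A\in U$ witnesses M5.

Finally, suppose that $A\in U$. Since $u\notin X$, equation~\eqref{eq:closure} gives $G\notin K$ and $G\neq\emptyset$. The set $G$ is disjoint from $\kappa$, so $G\notin N$. Being nonempty and disjoint from $\kappa$, it is not an ordinal below $\kappa$ either. Thus $G\notin X\cup\kappa$. As $u\subseteq X\cup\kappa$, we also have $G\notin u$, and so M7 holds.
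\end{proof}

\subsection{From a Table to a Measurable Cardinal}

For the converse, nothing is known about $X$ except that it passes the tests. We extract the ultrafilter by choosing suitable values of $u$.

\begin{proposition}\label{prop:ultrafilter}
If $X$ passes $\cS_{\mathrm{M}}$, then the set of points of $X$ carries a countably complete nonprincipal ultrafilter.
\end{proposition}

\begin{proof}
Let $P$ be the set of points, and let $N$ be the set of outer members. For $y\in N$, write $y^*=y\setminus X$. This is a nonempty subset of $P$.

\begin{claim}\label{claim:infinite}
There is an inner member, every inner member is infinite, and $N\neq\emptyset$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:infinite}]
Let $u$ be either $X$ or an inner member. Then $u$ is in Case I, and M2 fails because $u\subseteq X$. By M1, some member is a proper subset of $u$, and this member is inner. Taking $u=X$ shows that inner members exist. A finite inner member of least size would give a smaller one, so there is no finite inner member. Lastly, a member of least rank has no members among its elements. It is not an infinite subset of $X$, so it is outer.
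\end{proof}

In particular $\emptyset\notin X$, so every witness for M5 belongs to $N$.

\begin{claim}\label{claim:families}
Let $G\subseteq N$ be nonempty. Then either some inner member is a subset of $G$, or $\bigcap_{y\in G}y^*\neq\emptyset$. The second alternative holds whenever $G$ is finite.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:families}]
By Observation~\ref{obs:copy}, the set $u=G\cup\{X\}$ is in Case II, and $u\cap X=G$. No inner member is an element of $u$. So M3 gives the first alternative, and M4 gives the second. By Claim~\ref{claim:infinite}, the first is impossible when $G$ is finite.
\end{proof}

\begin{claim}\label{claim:avoid}
For every $p\in P$ there is some $y\in N$ with $p\notin y$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:avoid}]
We have $p\notin X$ and $p\in\bigcup X$. By foundation, $p\neq X$ and $X\notin p$. So $u=p$ is in Case III. Both M6 and M7 require $u\notin\bigcup X$. Hence M5 holds, and its witness is the desired $y$.
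\end{proof}

\begin{claim}\label{claim:link}
Let $g$ be an inner member, and let $A\subseteq P$. Then either $g\cup A\in X$, or $y^*\cap A=\emptyset$ for some $y\in N$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:link}]
Let $u=g\cup A$, and suppose that $u\notin X$. Since $u\subseteq\bigcup X$, foundation gives $X\notin u$. The member $g$ is an element of neither $g$ nor $A$, so $u\neq X$. Hence $u$ is in Case III. Test M6 fails because every element of $u$ is a member or a point. Test M7 fails because $u\cap X=g\in X$. So M5 holds, and its witness is the desired $y$.
\end{proof}

\begin{claim}\label{claim:common}
For every inner member $g$, some point belongs to every element of $g$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:common}]
The set $P$ meets every $y^*$, so Claim~\ref{claim:link} shows that $u=g\cup P$ is a member. We have $P\neq\emptyset$ because $N\neq\emptyset$. Thus $u\not\subseteq X$, and M1 fails. By M2, some element of $u\setminus X=P$ belongs to every element of $u\cap X=g$.
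\end{proof}

Now define
\[
U=\{\,A\subseteq P:\ y^*\subseteq A\text{ for some }y\in N\,\}.
\]
This family contains $P$ and is closed under supersets in $P$. By Claim~\ref{claim:families}, any finitely many of its sets have a common element. Fix an inner member $g_0$, and let $A\subseteq P$ be nonempty. If $g_0\cup A\in X$, then it is an outer member $y$ with $y^*=A$, and so $A\in U$. Otherwise $P\setminus A\in U$, by Claim~\ref{claim:link}. Thus $U$ contains one of any two complementary subsets of $P$. It follows that $U$ is an ultrafilter. It is nonprincipal by Claim~\ref{claim:avoid}.

It remains to prove countable completeness. Suppose that $B_0,B_1,\ldots\in U$, but that their intersection $B$ is not in $U$. The sets $A_n=(B_0\cap\dots\cap B_n)\setminus B$ belong to $U$, are decreasing, and have empty intersection. Choose $y_n\in N$ with $y_n^*\subseteq A_n$, and let $G=\{y_n:n<\omega\}$.

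Since $\bigcap_n y_n^*=\emptyset$, Claim~\ref{claim:families} gives an inner member $g\subseteq G$. By Claim~\ref{claim:infinite}, we have $y_n\in g$ for infinitely many $n$. By Claim~\ref{claim:common}, one point $p$ belongs to $y_n$ for all these $n$. As $p\notin X$, it belongs to $y_n^*$, and hence to $A_n$, for infinitely many $n$. The $A_n$ are decreasing, so $p$ belongs to all of them. This is a contradiction.
\end{proof}

Combining Lemma~\ref{lem:nested}, Propositions~\ref{prop:table} and~\ref{prop:ultrafilter}, and Ulam's theorem, we obtain our main result.

\begin{theorem}[A Measurable Cardinal in Four Quantifiers]\label{thm:measurable}
$\ZFC$ proves that the sentence $\sigma(\cS_{\mathrm{M}})$, which has quantifier prefix $\exists\forall\exists\forall$, holds if and only if there is a measurable cardinal.
\end{theorem}

\begin{corollary}[Exact Bound for $\ZFC$]\label{cor:measurable}
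Assume that $\ZFC$ is consistent with the existence of a measurable cardinal. Then the least number of quantifiers in a sentence that $\ZFC$ does not decide is four.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:measurable} and the assumption, $\ZFC$ does not refute $\sigma(\cS_{\mathrm{M}})$. By Theorems~\ref{thm:measurable} and~\ref{thm:classical}(5), it does not prove it. The lower bound is Theorem~\ref{thm:three}.
\end{proof}

\section{Conclusions \& Open Problems}\label{sec:conclusion}

Parallel play allows a sentence to consult a table and to audit that table with the same quantifiers. This shows that Friedman's three-quantifier theorem is sharp for $\ZF$, and for $\ZFC$ if measurable cardinals are consistent. Several questions remain.

\begin{itemize}
\item Can the hypothesis of Corollary~\ref{cor:measurable} be weakened to the consistency of $\ZFC$? This calls for a different sentence. Natural candidates would express the continuum hypothesis, or the existence of a special ultrafilter on $\omega$.

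\item Both of our sentences have strictly alternating prefixes. Does $\ZF$ decide every four-quantifier sentence with fewer alternations?

\item The five-quantifier sentence of Maes is equivalent to $\AC$ over a weak fragment of $\ZF$ that omits foundation. Our proof uses foundation. Is there a four-quantifier form of $\AC$ that does not need it?

\item There are only finitely many four-quantifier sentences, up to logical equivalence. Which other large cardinal axioms are among them?
\end{itemize}

\end{document}
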